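\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prob}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Dau}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\pten}{\widehat{\otimes}_\pi}
\newcommand{\ptensN}{\widehat{\otimes}_{\pi,s,N}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

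\title[Daugavet property and degree]{The Daugavet property of projective symmetric tensor products depends on the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Daugavet property; symmetric tensor product; projective tensor product; weak operator Daugavet property; function algebras}
\subjclass[2020]{Primary 46B04; Secondary 46B20, 46B28, 46G25}

\begin{abstract}
We show that, for every $N\geq2$ and over both scalar fields, the Daugavet property does not pass to the $N$-fold projective symmetric tensor product. The polydisc and ball algebras in two or more variables are counterexamples. So are certain finite-codimensional subspaces of $C[0,1]$, whose symmetric products even have points of Fr\'echet differentiability. Next, given $S\subseteq\{1,2\}$ and $3\leq q\leq\infty$, we construct a separable space without the weak operator Daugavet property whose $N$-fold symmetric product has the Daugavet property exactly when $N\in S$ or $N\geq q$. Thus the best known sufficient condition is not necessary, and the Daugavet properties of a space, its square and its cube are independent. Finally, we obtain a space $X$ without the Daugavet property such that $X\pten X$ has it.
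\end{abstract}

\maketitle

\section{Introduction}

The \emph{Daugavet property} of a Banach space $X$ is the requirement that
$$
\|\mathrm{Id}+T\|=1+\|T\|
$$
for all rank-one operators $T$ on $X$. The basic examples are $C[0,1]$, $L_1[0,1]$ and the uniform algebras without non-trivial idempotents. See \cite{kssw,werner,woj} for background.

The behaviour of this property under tensor products was raised in \cite[Section~6]{werner}, and the first symmetric examples appeared in \cite{rtv}. Mart\'in and Rueda Zoca \cite[Theorem~1.1]{mr} proved that all the projective symmetric tensor products $\ptensN X$ have the Daugavet property when $X$ is an $L_1$-predual with that property, or when $X=L_1(\mu,Y)$ with $\mu$ atomless and $\sigma$-finite. Their tool was the weak operator Daugavet property (WODP, see Definition~\ref{def:wodp}). Dantas, Mart\'in and Perreau \cite{dmp} later showed that the WODP alone gives the same conclusion, and this is the most general positive result we know. In the other direction, Hamad found a space with the Daugavet property and without the WODP \cite{h1}. He then constructed a real space $Y$ with the Daugavet property such that the dual ball of $Y\pten Y$ has a weak-star strongly exposed point \cite[Theorem~1.2]{h2}, which settles the non-symmetric problem. That theorem concerns bilinear forms, and it does not cover the symmetric norm or higher degrees.

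These results leave three questions. Is the Daugavet property of $X$ enough for the conclusion of \cite[Theorem~1.1]{mr}? Is it necessary? Does the conclusion characterise the WODP? We answer all three in the negative by studying the set
$$
\Dau(X):=\{N\in\N\colon \ptensN X\text{ has the Daugavet property}\}.
$$
Note that $1\in\Dau(X)$ means that $X$ itself has the Daugavet property.

\begin{theorem}\label{theo:degrees}
Let $S\subseteq\{1,2\}$ and $q\in\{3,4,\ldots\}\cup\{\infty\}$. Over either scalar field, there is a separable Banach space $X$ which fails the WODP and satisfies
$$
\Dau(X)=S\cup\{N\in\N\colon N\geq q\}.
$$
\end{theorem}

The cases $\Dau(X)=\{1\}$, $\Dau(X)=\N\setminus\{1\}$ and $\Dau(X)=\N$ answer the three questions. Moreover, all eight possible patterns in degrees $1$, $2$ and $3$ occur, and the property can first appear in any prescribed degree. The failure of stability already happens in classical spaces.

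\begin{theorem}\label{theo:classical}
Let $N\geq2$. In each of the following cases, $X$ has the Daugavet property and $\ptensN X$ does not:
\begin{enumerate}[(1)]
\item $X=A(\Omega)$ or $X=H^\infty(\Omega)$, viewed as a complex or as a real space, where $\Omega$ is the polydisc or the Euclidean ball of $\C^d$ and $d\geq2$;
\item $X=X_N$, a suitable finite-codimensional subspace of the real or complex space $C[0,1]$, or $X=(\bigoplus_{k\geq2}X_k)_{c_0}$.
\end{enumerate}
In case (2), the norm of $\ptensN X$ has a point of Fr\'echet differentiability.
\end{theorem}

So the first item of \cite[Theorem~1.1]{mr} extends neither to function algebras nor to finite-codimensional subspaces of $L_1$-preduals.

Section~\ref{sec:notation} fixes the notation and reduces the Daugavet property of $\ptensN X$ to a condition on elementary tensors. In Section~\ref{sec:classical} we prove Theorem~\ref{theo:classical}. Both items come from a rigidity lemma, which forces the polynomials that almost norm a certain tensor to be small on a large subspace.

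Section~\ref{sec:degrees} contains the proof of Theorem~\ref{theo:degrees}, and also a space $X$ without the Daugavet property for which $X\pten X$ has it (Corollary~\ref{cor:square}). Some ingredients there have precedents. Producing the Daugavet property by adding vectors with a prescribed average is a known technique, see \cite{kw,h2}. Cutting off a set of small measure is the method used for $L_1(\mu,Y)$ in \cite[Proposition~5.11]{mr}. Lemma~\ref{lem:sample} is a random form of the averaging of Davie and Gamelin \cite{dg}, which was applied to the Daugavet property in \cite{dmp}. We do not decide whether every subset of $\N$ is of the form $\Dau(X)$, see Problem~\ref{prob}.

\section{Notation and preliminary results}\label{sec:notation}

The scalar field $\K$ is $\R$ or $\C$, and $\T$ is its unit sphere. We write $B_X$ and $S_X$ for the closed unit ball and the unit sphere of $X$. By \cite[Lemma~2.2]{kssw}, $X$ has the Daugavet property if and only if, given $x\in S_X$ and $\eps>0$, each slice of $B_X$ contains some $y$ with $\|x+y\|>2-\eps$. In particular, the property depends only on the underlying real space, and it excludes points of Fr\'echet differentiability of the norm. It passes to closed finite-codimensional subspaces and to $c_0$-sums \cite{kssw,woj}.

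\begin{definition}[\cite{mr}]\label{def:wodp}
$X$ has the \emph{WODP} if the following holds. For all $x_1,\ldots,x_n\in S_X$, $x'\in B_X$, $\eps>0$ and every slice of $B_X$, there are a point $x$ of the slice and an operator $T$ on $X$ such that $\|T\|\leq1+\eps$, $\|Tx-x'\|<\eps$ and $\|Tx_i-x_i\|<\eps$ for all $i$.
\end{definition}

The dual of $\ptensN X$ is the space $\mathcal P(^NX)$ of continuous $N$-homogeneous polynomials, through $P(x^N)=P(x)$. The unit ball of $\ptensN X$ is the closed convex hull of $\{\omega x^N\colon\omega\in\T,\ x\in B_X\}$. The symmetric $N$-linear form $\check P$ associated with $P$ satisfies $\|\check P\|\leq\frac{N^N}{N!}\|P\|\leq e^N\|P\|$. See \cite{flo} for these facts. Inside $\check P$, the symbol $z^{(k)}$ means that $z$ is repeated $k$ times.

\begin{lemma}\label{lem:criterion}
$\ptensN X$ has the Daugavet property if and only if, for every norm-one tensor $u$, every norm-one $H\in\mathcal P(^NX)$ and every $\eps>0$, there are $x\in B_X$ and $\omega\in\T$ such that
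$$
\re\omega H(x)>1-\eps\quad\text{and}\quad\|u+\omega x^N\|>2-\eps.
$$
\end{lemma}

\begin{proof}
Sufficiency follows from the characterisation by slices. For necessity, take $w$ in the unit ball with $\re H(w)>1-\eps/2$ and $\|u+w\|>2-\eps/2$, and a norm-one $P$ with $P(u+w)=\|u+w\|$. Then $\re\bigl(P(u)+P(w)+H(w)\bigr)>3-\eps$. By convexity, this remains true with some $\omega x^N$ in place of $w$. None of the three terms exceeds one, so both inequalities follow.
\end{proof}

We will also use that the spaces $\ell_s^n$ with $1\leq s\leq2$ have cotype $2$ uniformly \cite[Chapter~11]{djt}. That is, there is an absolute constant $C_0\geq1$ such that, in all of them,
\begin{equation}\label{eq:cotype}
\Bigl(\sum_i\|v_i\|^2\Bigr)^{1/2}\leq C_0\max_\pm\Bigl\|\sum_i\pm v_i\Bigr\|.
\end{equation}

\section{Function algebras and subspaces of $C[0,1]$}\label{sec:classical}

The goal of this section is Theorem~\ref{theo:classical}. We fix $N\geq2$. The constants implicit in $O(\cdot)$ may depend on the spaces and families under consideration, but not on $P$, $x$, $\delta$ or $\eps$.

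\begin{definition}
A non-empty finite family $\F=(z_j,\sigma_j)_{j\in J}$ in $B_X\times\{-1,1\}$ is \emph{balanced} if $\sum_j\sigma_jp(z_j)=0$ for every continuous scalar polynomial $p$ of degree less than $N$. Its \emph{tangent set} is the absolutely convex set
$$
\mathcal T(\F):=\{y\in X\colon\|z_j+\lambda y\|\leq1\text{ for all }j\in J\text{ and }|\lambda|\leq1\}.
$$
\end{definition}

\begin{lemma}\label{lem:rigid}
Let $\F_l=(z_j,\sigma_j)_{j\in J_l}$, $0\leq l\leq N$, be balanced families, and put
\begin{equation}\label{eq:u}
u:=\frac1{N+1}\sum_{l=0}^N\frac1{|J_l|}\sum_{j\in J_l}\sigma_jz_j^N.
\end{equation}
Let $P\in\mathcal P(^NX)$ satisfy $\|P\|\leq1$ and $\re P(u)\geq1-\delta$. Then:
\begin{enumerate}[(a)]
\item $\check P(z_j^{(N-m)},y_1,\ldots,y_m)=O(\delta)$ whenever $1\leq m\leq N$, $j\in J_l$ and $y_1,\ldots,y_m\in\mathcal T(\F_l)$;
\item $P(y_0+\cdots+y_N)=O(\delta)$ whenever $y_k\in\bigcap_{l\neq k}\mathcal T(\F_l)$ for every $k$.
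\end{enumerate}
\end{lemma}

\begin{proof}
Fix $l$ and $y\in\mathcal T(\F_l)$. For $j\in J_l$, the real polynomial $h_j(\lambda):=1-\sigma_j\re P(z_j+\lambda y)$ is non-negative on $[-1,1]$. Since $P(z+\lambda y)-P(z)$ has degree less than $N$ in $z$, the sum $\sum_{j\in J_l}h_j(\lambda)$ does not depend on $\lambda$. At $\lambda=0$ it is at most $(N+1)|J_l|\delta$. Hence each $h_j$ is $O(\delta)$ on $[-1,1]$, and so are its coefficients. Thus $\re\check P(z_j^{(N-m)},y^{(m)})=O(\delta)$, and in the complex case we remove the real part by rotating $y$. As $\frac1m\sum_i\pm y_i\in\mathcal T(\F_l)$, the polarisation formula gives (a).

For (b), expand $P(y_0+\cdots+y_N)$ into the terms $\check P(y_{k_1},\ldots,y_{k_N})$. In each of them some $l\in\{0,\ldots,N\}$ differs from all the $k_i$, so (a) applies with $m=N$.
\end{proof}

Our first application is to function algebras.

\begin{proof}[Proof of Theorem~\ref{theo:classical}(1)]
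The algebra $X$ has no non-trivial idempotents, so it has the Daugavet property \cite[Corollary~3]{woj}.

\emph{Step 1: the tensor.} The linear part $\sum a_iz_i$ of the Taylor series of $f\in X$ has norm at most $\|f\|$, by averaging over rotations. Its norm is $\|a\|_1$ on the polydisc and $\|a\|_2$ on the ball. For $|\zeta|=1$, define
\begin{align*}
R(f)&:=c\,a_1(a_2+\cdots+a_d)^{N-1},& g_\zeta&:=\tfrac{\zeta}{N}z_1+\tfrac{N-1}{N(d-1)}(z_2+\cdots+z_d)&&\text{(polydisc)},\\
R(f)&:=c\,a_1a_2^{N-1},& g_\zeta&:=\tfrac{\zeta}{\sqrt N}z_1+\sqrt{\tfrac{N-1}N}\,z_2&&\text{(ball)},
\end{align*}
where $c>0$ is chosen so that $R(g_\zeta)=\zeta$. Then $\|g_\zeta\|=1$, and $\|R\|=1$ by the inequality of the means. Take $N+1$ different values of $\zeta$ and rotate the corresponding functions, obtaining $g_0,\ldots,g_N$ with $R(g_l)=1$. The families
$$
\F_l:=\bigl(e^{i\pi j/N}g_l,(-1)^j\bigr)_{0\leq j<2N}
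$$
are balanced over $\R$ and over $\C$, because $t\mapsto p(e^{it}g_l)$ is a trigonometric polynomial of degree less than $N$ when $\deg p<N$. The tensor $u$ in \eqref{eq:u} has norm one, since $R$ (or $\re R$ in the real case) takes the value one on it.

\emph{Step 2: tangent functions.} There are pairwise different complex lines $L_l$ through the origin and $c'>0$ such that
\begin{equation}\label{eq:lines}
1-|g_l(z)|\geq c'\dist(z,L_l)^2\qquad(z\in\Omega).
\end{equation}
On the ball, this follows from $|z|^2-|g_l(z)|^2=\dist(z,L_l)^2$, where $L_l=(\ker g_l)^\perp$. On the polydisc, write $g_l=\sum w_i\omega_iz_i$ with $w_i>0$, $\sum w_i=1$ and $|\omega_i|=1$, and use
$$
1-|g_l(z)|^2\geq\sum_{i<k}w_iw_k|\omega_iz_i-\omega_kz_k|^2.
$$

Let $I_l\subseteq\C[z_1,\ldots,z_d]$ be the ideal of $L_l$. Two of the lines meet only at $0$, so the zero set of the ideal $\sum_k\prod_{l\neq k}I_l^2$ is $\{0\}$. By the Nullstellensatz there is $D$ such that each monomial of degree $D$ can be written as $z^\alpha=\sum_kp_{\alpha,k}$ with $p_{\alpha,k}\in\prod_{l\neq k}I_l^2$.

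Every $f\in X$ is of the form $f(0)+\sum z_if_i$ with $f_i\in X$ and $\|f_i\|=O(\|f\|)$. On the polydisc one takes divided differences, and on the ball this is the solution of Gleason's problem \cite[Section~6.6]{rudin}. Iterating, each $f\in B_X$ equals $f_{<D}+\sum_{|\alpha|=D}z^\alpha f_\alpha$, where $f_{<D}$ is the Taylor polynomial of degree less than $D$ and $\|f_\alpha\|=O(1)$. Therefore
$$
f-f_{<D}=y_0+\cdots+y_N,\qquad y_k:=\sum_\alpha p_{\alpha,k}f_\alpha.
$$
For $l\neq k$ we have $|y_k(z)|=O(\dist(z,L_l)^2)$ on $\Omega$. By \eqref{eq:lines}, a fixed positive multiple of $y_k$ lies in $\mathcal T(\F_l)$. Lemma~\ref{lem:rigid}(b) now gives
\begin{equation}\label{eq:small}
P(f-f_{<D})=O(\delta)\quad\text{if }f\in B_X,\ \|P\|\leq1\text{ and }\re P(u)\geq1-\delta.
\end{equation}

\emph{Step 3: the slice.} Let $g$ be an inner function on $\Omega$ which vanishes to order at least $D$ at the origin. On the polydisc take $z_1^D$. On the ball take a non-constant inner function \cite{alek}, compose it with an automorphism of the disc so that it vanishes at $0$, and raise it to the power $D$. Let $\sigma$ be the invariant probability measure on the torus or on the sphere, respectively, and put $\Phi(f):=\int f\overline g\,d\sigma$. Dilations of $g$ show that $\|\Phi\|=1$.

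Suppose that $\ptensN X$ has the Daugavet property. Apply Lemma~\ref{lem:criterion} to $u$ and $H=\Phi^N$, or $H=(\re\Phi)^N$ in the real case. For each $\eps>0$ we get $f\in B_X$ and a norm-one $P$ with
$$
|\Phi(f)|>1-\eps,\qquad\re P(u)>1-\eps,\qquad|P(f)|>1-\eps.
$$
The first inequality places $f$ within $\sqrt{2\eps}$ of a rotation of $g$ in $L_2(\sigma)$. The monomials are orthogonal in $L_2(\sigma)$, so $\|f_{<D}\|=O(\sqrt\eps)$. Then \eqref{eq:small} yields $P(f)=O(\sqrt\eps)$, which is a contradiction for small $\eps$.
\end{proof}

The second item of the theorem follows from the next result, because $X_N$ is an $\ell_\infty$-summand of $(\bigoplus_kX_k)_{c_0}$.

\begin{prop}\label{prop:frechet}
There is a closed finite-codimensional subspace $X_N$ of $C[0,1]$ such that, for every Banach space $V$, the norm of $\ptensN(X_N\oplus_\infty V)$ is Fr\'echet differentiable at some point.
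\end{prop}

We need two finite-dimensional lemmas. Fix positive numbers $\alpha_1,\ldots,\alpha_N$ which are linearly independent over $\mathbb Q$ and have sum one. Let $F_i$ be $\K^2$ with the $\ell_{1/\alpha_i}$-norm, and let $G:=F_1\oplus_\infty\cdots\oplus_\infty F_N$. For $0<s<1$ and $\xi\in\{-1,1\}^N$, put
$$
v_i(s):=\bigl(s^{\alpha_i},(1-s)^{\alpha_i}\bigr)\in S_{F_i},\qquad z(s,\xi):=(\xi_iv_i(s))_{i=1}^N,\qquad z(s):=(v_i(s))_{i=1}^N.
$$
By H\"older's inequality, the polynomial $R(g):=\prod_ig_i(1)+\prod_ig_i(2)$ has norm one on $G$. Moreover, $R(z(s,\xi))=\xi_1\cdots\xi_N$.

\begin{lemma}\label{lem:curve}
A homogeneous polynomial on $G$ of degree $k\leq N$ which vanishes at $z(s)$ for all $s$ in a non-empty open interval is zero.
\end{lemma}

\begin{proof}
By analyticity, the coefficients $c_{m,m'}$ of the polynomial satisfy
$$
\sum_{|m|+|m'|=k}c_{m,m'}\,s^{\alpha\cdot m}(1-s)^{\alpha\cdot m'}=0\qquad(0<s<1),
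$$
where $m$ and $m'$ are multi-indices. The numbers $\alpha\cdot m$ and $\alpha\cdot\widetilde m$ are congruent modulo $\mathbb Z$ only when $m-\widetilde m$ is an integer multiple of $\mathbf 1=(1,\ldots,1)$. The only such pair of different indices in the sum is $\{0,\mathbf 1\}$, and it occurs only for $k=N$.

Group the terms by the class of $\alpha\cdot m$. Each group is a power of $s$ times a function analytic at $0$. Non-zero groups would have different orders of vanishing at $0$, so every group is identically zero. Different powers of $1-s$ are linearly independent, which makes all coefficients zero outside the exceptional group. That group is
$$
\sum_{|m'|=N}c_{0,m'}(1-s)^{\alpha\cdot m'}+c_{\mathbf 1,0}\bigl(1-(1-s)\bigr).
$$
The exponent zero appears only once here. Hence $c_{\mathbf 1,0}=0$, and then all the $c_{0,m'}$ vanish.
\end{proof}

\begin{lemma}\label{lem:poly}
Let $\Sigma\subseteq(0,1)$ be finite and let $1\leq i\leq N$. There is a finite set $\Phi_i\subseteq F_i^*$ such that:
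\begin{enumerate}[(a)]
\item $\max_{\varphi\in\Phi_i}|\varphi(w)|\geq\|w\|$ for every $w\in F_i$;
\item each $\varphi\in\Phi_i$ satisfies $|\varphi(v_i(s))|\leq1$ for all $s\in\Sigma$, with equality for at most one $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness, it suffices to find, for each $v\in S_{F_i}$, finitely many functionals which satisfy (b) and give (a) near $v$. Let $\varphi$ be the norming functional of $v$. The vectors $v_i(s)$ are pairwise non-proportional, and by strict convexity $|\varphi(v_i(s))|<1$ unless $v_i(s)$ is proportional to $v$. If this never happens for $s\in\Sigma$, take $(1+\eta)\varphi$ with $\eta>0$ small.

Otherwise, choose $\psi\neq0$ with $\psi(v)=0$ and take the functionals $\varphi+\eta\omega\psi$, where $\omega\in\K$, $\omega^4=1$ and $\eta$ is small enough for (b). Write $w=\lambda v+w'$ with $w'\in\ker\varphi$. The maximum of their moduli at $w$ is at least $|\lambda|+\eta|\psi(w')|/\sqrt2$, and $|\psi(w')|$ is a positive constant times $\|w'\|$. On the other hand, smoothness gives $\|w\|=|\lambda|+o(\|w'\|)$ as $w\to v$.
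\end{proof}

We can now give the postponed proof.

\begin{proof}[Proof of Proposition~\ref{prop:frechet}]
By Lemma~\ref{lem:curve} and finite dimensionality, there are pairwise disjoint finite sets $\Sigma_0,\ldots,\Sigma_N\subseteq(0,1)$ such that
\begin{equation}\label{eq:unique}
\|p\|=O\Bigl(\max_{s\in\Sigma_l}|p(z(s))|\Bigr)
\end{equation}
for every $l$ and every homogeneous polynomial $p$ on $G$ of degree at most $N$. Apply Lemma~\ref{lem:poly} to $\Sigma:=\bigcup_l\Sigma_l$, and regard $\Phi:=\bigcup_i\Phi_i$ as a subset of $G^*$. Choose different points $t_\varphi\in[0,1]$, $\varphi\in\Phi$, including $0$ and $1$, and define
$$
X_N:=\{x\in C[0,1]\colon\text{there is }g\in G\text{ with }x(t_\varphi)=\varphi(g)\text{ for all }\varphi\in\Phi\}.
$$
This subspace is closed and has finite codimension. By Lemma~\ref{lem:poly}(a), $g$ is unique and $Qx:=g$ defines a contraction. We extend $Q$ by zero to $X:=X_N\oplus_\infty V$. Let $\Lambda g\in X_N$ be the piecewise linear function with values $\varphi(g)$ at the nodes $t_\varphi$.

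By Lemma~\ref{lem:poly}(b), $\|\Lambda z(s,\xi)\|\leq1$ for $s\in\Sigma$. The families
$$
\F_l:=\bigl(\Lambda z(s,\xi),\xi_1\cdots\xi_N\bigr)_{s\in\Sigma_l,\ \xi\in\{-1,1\}^N}
$$
are balanced, because a monomial on $G$ of degree less than $N$ misses one of the $N$ blocks. The tensor $u$ in \eqref{eq:u} has norm one and is normed by $R\circ Q$.

By Lemma~\ref{lem:poly}(b) again, for each $t\in[0,1]$ there is at most one $s\in\Sigma$ such that $|\Lambda z(s,\xi)(t)|=1$ for some $\xi$. So the open sets
$$
O_k:=\{t\colon|\Lambda z(s,\xi)(t)|<1\text{ for all }s\in\Sigma\setminus\Sigma_k\text{ and all }\xi\},\qquad0\leq k\leq N,
$$
cover $[0,1]$. Take a continuous partition of unity $(\chi_k)$ with $\chi_k$ compactly supported in $O_k$. Given $x\in B_X$, write $x=\Lambda Qx+y+v$, where $v\in B_V$ and $y\in C[0,1]$ vanishes at the nodes. Put $y_0:=\chi_0y+v$ and $y_k:=\chi_ky$ for $k\geq1$. These vectors belong to $X$. By compactness of the supports, there is $r>0$, independent of $x$, such that $ry_k\in\mathcal T(\F_l)$ whenever $l\neq k$.

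Let $\|P\|\leq1$ and $\re P(u)\geq1-\delta$, with $\delta\leq1$. Given $k_1,\ldots,k_m$ with $1\leq m\leq N$, choose $l$ different from all of them. By Lemma~\ref{lem:rigid}(a) and \eqref{eq:unique}, the polynomial
$$
g\longmapsto\check P\bigl((\Lambda g)^{(N-m)},y_{k_1},\ldots,y_{k_m}\bigr)
$$
has norm $O(\delta)$. Consequently, $P(x)=P(\Lambda Qx)+O(\delta)$. Besides, $\re P(\Lambda z(s))\geq1-O(\delta)$ for $s\in\Sigma$, so $P(\Lambda z(s))=1+O(\sqrt\delta)$. Thus $\|P\circ\Lambda-R\|=O(\sqrt\delta)$ by \eqref{eq:unique}, and altogether
$$
\|P-R\circ Q\|=O(\sqrt\delta).
$$
By \v{S}mulyan's criterion \cite[Theorem~I.1.4]{dgz}, the norm is Fr\'echet differentiable at $u$.
\end{proof}

\section{Spaces with prescribed Daugavet degrees}\label{sec:degrees}

We turn to Theorem~\ref{theo:degrees}. For each unwanted degree $p$, we add to the unit ball some vectors which give a cheap representation of a tensor of degree $p$. The work lies in showing that these vectors do no harm in the remaining degrees.

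With $C_0$ as in \eqref{eq:cotype}, fix the absolute constants
$$
\kappa:=\tfrac1{32},\qquad m:=(20C_0/\kappa)^6,\qquad M:=20m,\qquad\tau:=\tfrac1{8M}\leq\tfrac1{32}.
$$
The data of the construction are a non-empty set $\E\subseteq\N$ and numbers $\theta_p\in[(1+\tau^2)^{-1/2},1]$ for $p\in\E$. Choose integers $n_p$ with
\begin{equation}\label{eq:np}
(3e)^pn_p^{-1/p}\leq\tau^p/4.
\end{equation}
Let $E_p:=\ell_p^{n_p}$ and $D_p:=\ell_\infty^{n_p}$, with canonical bases $(e_{p,i})$ and $(d_{p,i})$. Let $Y:=L_1[0,1]$ and let $Y^0$ be its subspace of mean-zero functions. A \emph{density} is a function $y\in Y$ with $y\geq0$ and $\int y=1$. Consider
$$
Z:=Y\oplus_1\Bigl(\bigoplus_{p\in\E}E_p\oplus_1L_1([0,1],D_p)\Bigr)_{\ell_1}.
$$
Let $\mathcal G\subseteq Z$ consist of the unit balls of all the spaces $E_p$ and $L_1([0,1],D_p)$, together with the vectors
$$
b_{p,i}(y):=\theta_p\,(e_{p,i}+\tau y+y\,d_{p,i})\qquad(p\in\E,\ i\leq n_p,\ y\text{ a density}).
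$$
Here $y\,d_{p,i}$ is the function $t\mapsto y(t)d_{p,i}$. Take a countable dense subset $\Gamma$ of $\mathcal G$ with $0\in\Gamma$, and put
$$
X:=Z\oplus_1\ell_1(\Gamma,Y^0).
$$
We denote the norm of this sum by $|\cdot|$, and we write $y^{[\gamma]}$ for $y\in Y^0$ placed at the coordinate $\gamma$. Define operators from $Y$ to $X$ by
$$
U_*y:=y\in Z,\qquad U_\gamma y:=\Bigl(\int y\Bigr)\gamma+\Bigl(y-\int y\Bigr)^{[\gamma]}\quad(\gamma\in\Gamma).
$$
Finally, we give $X$ the norm $\|\cdot\|$ whose unit ball is the closed convex hull of the sets $U_\gamma(B_Y)$, $\gamma\in\Gamma\cup\{*\}$.

Since $U_\gamma1=\gamma$, we have $\mathcal G\subseteq B_X$. Also, $U_\gamma y=y^{[\gamma]}$ for $y\in Y^0$, and $|\gamma|\leq3$. It follows that
\begin{equation}\label{eq:equiv}
\|x\|\leq|x|\leq5\|x\|\qquad(x\in X).
\end{equation}
So $X$ is a separable Banach space. The norm of an operator $T$ defined on $X$ is $\sup_\gamma\|TU_\gamma\|$. In particular, the coordinate projection $Q_p\colon X\to E_p$ is contractive, and $E_p$ keeps its norm in $X$. We write $\psi_{p,i}(x)$ for the coordinates of $Q_px$, and $f(x)$ for the integral of the $Y$-component of $x$.

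\begin{lemma}\label{lem:slice}
$\|f\|=1$, and the distance from $x\in B_X$ to the set of densities in $Y\subseteq Z$ tends to zero uniformly as $\re f(x)\to1$.
\end{lemma}

\begin{proof}
We have $f(U_*y)=\int y$ and $\|fU_\gamma\|\leq\tau\leq1/2$ for $\gamma\in\Gamma$, so $\|f\|=1$. By density we may assume that $x=\sum U_\gamma y_\gamma$ is a finite sum with $\sum\|y_\gamma\|\leq1$. If $\re f(x)>1-\alpha$, then $\sum_{\gamma\neq*}\|y_\gamma\|\leq2\alpha$ and $\re\int y_*>1-2\alpha$. By the Cauchy--Schwarz inequality, $y_*$ is within $2\sqrt\alpha$ of its modulus in $L_1$, and the integral of that modulus lies in $(1-2\alpha,1]$.
\end{proof}

Let us begin with the negative results.

\begin{prop}\label{prop:negative}
The space $X$ fails the WODP. Moreover, if $p\in\E$ and $\theta_p=(1+\tau^{p+1})^{-1/(p+1)}$, then $p\notin\Dau(X)$.
\end{prop}

\begin{proof}
Fix $p\in\E$ and drop it from the subscripts. We use a standard averaging identity. If $A$ is a $k$-linear form, then
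\begin{equation}\label{eq:signs}
\sum_{i=1}^nA(v_i^1,\ldots,v_i^k)=\mathbb E\,A\Bigl(\sum_i\xi_i^1v_i^1,\ldots,\sum_i\xi_i^kv_i^k\Bigr),
\end{equation}
where $\xi^1,\ldots,\xi^{k-1}$ are independent and uniform in $\{-1,1\}^n$, and $\xi^k$ is their coordinatewise product. For every density $y$ and all signs,
\begin{equation}\label{eq:sums}
\Bigl\|\sum\pm e_i\Bigr\|\leq n^{1/p},\qquad\Bigl\|\sum\pm y\,d_i\Bigr\|\leq1,\qquad\Bigl\|\sum\pm\psi_i\Bigr\|\leq n^{1-1/p}.
\end{equation}

We prove the second assertion first. The tensor $u:=\frac1n\sum_i(e_i)^p$ has norm one, as it is normed by $\sum_i\psi_i^p$. Let $y$ be a density, let $P\in\mathcal P(^pX)$ have norm one, and expand $\frac1n\sum_iP(e_i+\tau y+y\,d_i)$ into $3^p$ terms. Two of them are $P(u)$ and $\tau^pP(y)$. Each of the others has the form
$$
\frac1n\sum_i\check P\bigl(e_i^{(a)},(y\,d_i)^{(b)},(\tau y)^{(p-a-b)}\bigr)\qquad(a<p,\ a+b\geq1),
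$$
and its modulus is at most $e^pn^{a/p-1}\leq e^pn^{-1/p}$ by \eqref{eq:signs} and \eqref{eq:sums}. Since $b_i(y)\in B_X$, we deduce from \eqref{eq:np} that
$$
\|u+\tau^py^p\|\leq\theta^{-p}+\tau^p/4\leq1+\tau^{p+1}+\tau^p/4\leq1+\tau^p/2.
$$
Hence $\|u+y^p\|\leq2-\tau^p/2$ for every density $y$.

If $p\in\Dau(X)$, Lemma~\ref{lem:criterion} with $H=f^p$ gives $x_k\in B_X$ and $\omega_k\in\T$ such that $\omega_kf(x_k)^p\to1$ and $\|u+\omega_kx_k^p\|\to2$. Rotating $x_k$ and adjusting $\omega_k$, we may assume that $f(x_k)\geq0$. Then $f(x_k)\to1$ and $\omega_k\to1$, so Lemma~\ref{lem:slice} contradicts the previous estimate.

For the first assertion, let $h:=\chi_{[0,1/2]}-\chi_{(1/2,1]}$ and $x':=h^{[0]}\in B_X$. Let $\phi(x)$ be the integral of $h$ times the coordinate of $x$ at $0\in\Gamma$. Composing with each $U_\gamma$, we see that $\|\psi_i+\phi\|\leq1$. This functional takes the value one at $e_i$ and at $x'$.

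Suppose that $X$ has the WODP. By Lemma~\ref{lem:slice}, for every $\eps>0$ there are a density $y$ and an operator $T$ such that $\|T\|\leq1+\eps$, $\|Ty-x'\|<\eps$ and $\|Te_i-e_i\|<\eps$ for all $i$. By \eqref{eq:signs} and \eqref{eq:sums},
$$
\Bigl|\frac1n\sum_i(\psi_i+\phi)\bigl(T(y\,d_i)\bigr)\Bigr|\leq2(1+\eps)n^{-1/p}.
$$
Now average the inequalities $\re(\psi_i+\phi)(Tb_i(y))\leq1+\eps$ and let $\eps\to0$. We get $\theta(1+\tau-2n^{-1/p})\leq1$. But $n^{-1/p}\leq\tau/32$ by \eqref{eq:np}, so the left-hand side is at least $(1-\tau^2/2)(1+15\tau/16)>1$. This is a contradiction.
\end{proof}

The positive result is the following.

\begin{prop}\label{prop:positive}
Let $N\in\N$ and $\E_+:=\{p\in\E\colon p>N\}$. Assume that
\begin{enumerate}[(i)]
\item $\theta_p^N(1+\tau^N)\leq1$ for every $p\in\E\setminus\E_+$;
\item $N\leq2$ or $\E_+=\emptyset$.
\end{enumerate}
Then $N\in\Dau(X)$.
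\end{prop}

The proof needs three lemmas, in which $N$ is fixed and satisfies (i) and (ii). Let
$$
\widetilde X:=X\oplus\Bigl(\bigoplus_{p\in\E_+}D_p\Bigr)_{\ell_1}.
$$
We give it the equivalent norm whose unit ball is the closed absolutely convex hull of $B_X$, the balls $B_{D_p}$ and the vectors $(1-\tau)^{-1}(e_{p,i}+d_{p,i})$, where $p\in\E_+$ and $i\leq n_p$. If $\E_+=\emptyset$, then $\widetilde X=X$.

\begin{lemma}\label{lem:extend}
Every $P\in\mathcal P(^NX)$ with $\|P\|\leq1$ has an extension $\widetilde P\in\mathcal P(^N\widetilde X)$ with $\|\widetilde P\|\leq1$.
\end{lemma}

\begin{proof}
We may assume that $\E_+\neq\emptyset$, so $N\leq2$. For $v\in X$, put $av:=P(v)\in\K$ if $N=1$, and $av:=\check P(v,\cdot)\in X^*$ if $N=2$.

\emph{Claim.} For each $p\in\E_+$ there is an operator $c_p$ on $D_p$, with values in $\K$ or $X^*$ respectively, such that $\|c_p\|\leq M$ and $\|c_pd_{p,i}-ae_{p,i}\|\leq\kappa$ for all $i$.

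If $N=1$, let $I:=\{i\colon|ae_{p,i}|>\kappa\}$. As $p\geq2$, we have $\kappa|I|\leq|I|^{1/2}$, so $|I|\leq m$. Put $c_pd_{p,i}:=ae_{p,i}$ for $i\in I$, and $c_pd_{p,i}:=0$ otherwise.

Let $N=2$, so that $p\geq3$ and $\|a\|\leq2$. The space $(X,|\cdot|)$ is the range of a projection of norm at most $2$ on $X_1:=Z\oplus_1\ell_1(\Gamma,Y)$. Composing with this projection and using \eqref{eq:equiv}, we regard $a$ as an operator from $E_p$ to $X_1^*$ of norm at most $4$. Now $X_1^*$ is an $\ell_\infty$-sum of spaces $L_\infty(\mu,F)$, where each $F$ is $\K$ or some $\ell_s^n$ with $1\leq s\leq2$. (If $1\in\E$, we view $E_1^*$ as a scalar $L_\infty$-space.) In one such summand, let $v_i$ be the component of $ae_{p,i}$. For almost every $t$ we have $\|\sum_i\lambda_iv_i(t)\|\leq4\|\lambda\|_p$ for all $\lambda$. By \eqref{eq:cotype}, the set $I(t):=\{i\colon\|v_i(t)\|>\kappa/5\}$ satisfies
$$
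\tfrac\kappa5|I(t)|^{1/2}\leq4C_0|I(t)|^{1/3},
$$
that is, $|I(t)|\leq m$. Define the component of $c_pd_{p,i}$ to be $v_i(t)$ when $i\in I(t)$, and zero otherwise. This gives an operator from $D_p$ to $X_1^*$ of norm at most $4m$, with errors at most $\kappa/5$. Restricting to $X$ and using \eqref{eq:equiv} proves the claim.

Let $c$ be the operator induced by the $c_p$ on the $\ell_1$-sum of the $D_p$, and define
$$
\widetilde P(x+d):=\begin{cases}P(x)-2\tau\,cd&\text{if }N=1,\\P(x)-4\tau\,(cd)(x)&\text{if }N=2.\end{cases}
$$
It suffices to estimate $\widetilde P$ at an absolutely convex combination $x+d$ of the generators of $B_{\widetilde X}$. Write $x=x_0+v$ and $d=d_0+v'$, where
$$
v=\frac1{1-\tau}\sum\lambda_{p,i}e_{p,i},\qquad v'=\frac1{1-\tau}\sum\lambda_{p,i}d_{p,i},\qquad s:=\sum|\lambda_{p,i}|,
$$
the $\ell_1$-sum norm of $d_0$ is at most $t$, and $\|x_0\|\leq1-s-t$. Then $\|v\|\leq2s$, $\|x\|\leq2$, $\|cd-av\|\leq Mt+2\kappa s$ and
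$$
\|x-2\tau v\|\leq1-s-t+s\frac{1-2\tau}{1-\tau}\leq1-t-\tau s.
$$
For $N=2$ we have $\widetilde P(x+d)=P(x-2\tau v)-4\tau^2P(v)-4\tau(cd-av)(x)$. Hence
$$
|\widetilde P(x+d)|\leq1-t-\tau s+16\tau^2s+8\tau(Mt+2\kappa s)\leq1
$$
by the choice of the constants. For $N=1$ we have $\widetilde P(x+d)=P(x-2\tau v)-2\tau(cd-av)$, and the same bound holds.
\end{proof}

In the next two lemmas we fix $x_0=\sum_{\gamma\in F}U_\gamma y_\gamma$, where $F\subseteq\Gamma\cup\{*\}$ is finite and $\sum_{\gamma\in F}\|y_\gamma\|=1$. A \emph{$k$-concentration} of $x_0$ is a vector
$$
\sum_{\gamma\in F}U_\gamma(\rho y_\gamma)\in B_X,
$$
where $\rho\geq0$ is a simple function, $\{\rho>0\}$ has measure at most $1/k$, and $\sum_{\gamma\in F}\|\rho y_\gamma\|=1$.

\begin{lemma}\label{lem:sample}
If $H\in\mathcal P(^rX)$, $\|H\|\leq1$ and $k\in\N$, then some $k$-concentration $x$ of $x_0$ satisfies $\re H(x)\geq\re H(x_0)-e^rr^2/k$.
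\end{lemma}

\begin{proof}
Split $[0,1]$ into $k^2$ intervals $I$ of equal length, and put $\pi_I:=\sum_\gamma\|y_\gamma\chi_I\|$. When $\pi_I>0$, let $w_I:=\pi_I^{-1}\sum_\gamma U_\gamma(y_\gamma\chi_I)\in B_X$. Choose $I_1,\ldots,I_k$ independently according to the probabilities $\pi_I$. Then $x:=\frac1k\sum_jw_{I_j}$ is a $k$-concentration of $x_0$, and $\mathbb E\,w_{I_j}=x_0$. In the multilinear expansion of $\mathbb E\,H(x)$, every term with pairwise different indices equals $H(x_0)$. The proportion of the other terms is at most $r^2/(2k)$. So $|\mathbb E\,H(x)-H(x_0)|\leq e^rr^2/k$, and some outcome is as required.
\end{proof}

\begin{lemma}\label{lem:operators}
For each $k$, let $x_k$ be a $k$-concentration of $x_0$. Then there are operators $S_k\colon X\to W:=\widetilde X\oplus_N\K$ such that
$$
\limsup_k\|S_k\|\leq1,\qquad S_kx_k\to(0,1),\qquad S_kx\to(x,0)\ \text{ for every }x\in X.
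$$
\end{lemma}

\begin{proof}
Let $\rho_k$ be the function defining $x_k$ and let $A_k:=\{\rho_k>0\}$. For $\gamma\in F$, choose $h_\gamma\in B_{L_\infty}$ such that $h_\gamma y_\gamma$ is the modulus of $y_\gamma$. Put $h_\gamma:=0$ for the other indices. Consider the contractions
$$
V_{k,\gamma}\colon Y\to W,\qquad V_{k,\gamma}y:=\Bigl(U_\gamma(y\chi_{A_k^c}),\int_{A_k}h_\gamma y\Bigr).
$$
We first define $S_k$ on $Z$. It equals $V_{k,*}$ on $Y$, and $S_ke:=(e,0)$ for $e\in E_p$. For $g\in L_1([0,1],D_p)$ we put
$$
S_kg:=\Bigl(g\chi_{A_k^c}+\int_{A_k}g,\ 0\Bigr)\ \text{ if }p\in\E_+,\qquad S_kg:=(g\chi_{A_k^c},0)\ \text{ otherwise}.
$$
The integral here lies in the summand $D_p$ of $\widetilde X$. Clearly $\|S_kz\|\leq|z|$, and $S_kz\to(z,0)$ for every $z\in Z$ because the measure of $A_k$ tends to zero.

We claim that $S_k(\mathcal G)\subseteq B_W$. Only the vectors $b_{p,i}(y)$ need checking. They depend affinely on the density $y$, so we may assume that $y$ vanishes on $A_k$ or is supported on $A_k$. In the first case, $S_kb_{p,i}(y)=(b_{p,i}(y),0)$. In the second case, with $\lambda:=\int h_*y$,
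$$
S_kb_{p,i}(y)=\begin{cases}\theta_p(e_{p,i}+d_{p,i},\tau\lambda)&\text{if }p\in\E_+,\\\theta_p(e_{p,i},\tau\lambda)&\text{otherwise}.\end{cases}
$$
The first vector has norm at most $(1-\tau)+\tau=1$, and the second has norm at most one by (i). This proves the claim.

For each $\gamma\in\Gamma$, both $S_k\gamma$ and $V_{k,\gamma}1$ tend to $(\gamma,0)$. So there are finite sets $\Gamma_k\subseteq\Gamma$ containing $F\cap\Gamma$, such that each $\gamma\in\Gamma$ lies in $\Gamma_k$ for all large $k$ and
$$
\eta_k:=\max_{\gamma\in\Gamma_k}\|S_k\gamma-V_{k,\gamma}1\|\longrightarrow0.
$$
For $y\in Y^0$, define $S_ky^{[\gamma]}:=V_{k,\gamma}y$ if $\gamma\in\Gamma_k$, and $S_ky^{[\gamma]}:=0$ otherwise. Then, for every $y\in Y$,
$$
S_kU_\gamma y=\begin{cases}V_{k,\gamma}y+(\int y)(S_k\gamma-V_{k,\gamma}1)&\text{if }\gamma\in\Gamma_k,\\(\int y)S_k\gamma&\text{if }\gamma\in\Gamma\setminus\Gamma_k.\end{cases}
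$$
Together with $S_kU_*=V_{k,*}$ and the claim, this gives $\|S_k\|\leq1+\eta_k$. Since $\sum_{\gamma\in F}V_{k,\gamma}(\rho_ky_\gamma)=(0,1)$, it also gives $\|S_kx_k-(0,1)\|\leq\eta_k$. Finally, $S_kx\to(x,0)$ for $x\in Z$ and for $x=y^{[\gamma]}$, and hence for every $x\in X$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:positive}]
Let $u$, $H$ and $\eps$ be as in Lemma~\ref{lem:criterion}. By density and homogeneity, there are $x_0$ of the above form and $\omega\in\T$ with $\re\omega H(x_0)>1-\eps$. Lemma~\ref{lem:sample} provides $k$-concentrations $x_k$ such that $\re\omega H(x_k)>1-\eps$ for large $k$. Let $S_k=(T_k,\phi_k)$ be given by Lemma~\ref{lem:operators}. Take a norm-one $P$ with $P(u)=1$, extend it by Lemma~\ref{lem:extend}, and put
$$
P_k:=\widetilde P\circ T_k+\overline\omega\,\phi_k^N\in\mathcal P(^NX).
$$
Then $|P_k(x)|\leq\|T_kx\|^N+|\phi_k(x)|^N=\|S_kx\|^N$, so $\limsup\|P_k\|\leq1$. As $P_k\to P$ pointwise on $X$, we get $P_k(u)\to1$. Also, $\omega P_k(x_k)\to1$. Therefore $\|u+\omega x_k^N\|\to2$, and Lemma~\ref{lem:criterion} applies.
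\end{proof}

It only remains to choose the data.

\begin{proof}[Proof of Theorem~\ref{theo:degrees}]
Let $\mathcal N:=S\cup\{N\colon N\geq q\}$. If $\mathcal N\neq\N$, take $\E:=\N\setminus\mathcal N$ and $\theta_p:=(1+\tau^{p+1})^{-1/(p+1)}$. Proposition~\ref{prop:negative} gives $\Dau(X)\subseteq\mathcal N$. Let $N\in\mathcal N$. Every $p\in\E\setminus\E_+$ satisfies $p+1\leq N$, so (i) holds because $(1+\tau^r)^{1/r}$ decreases with $r$. If $N>2$, then $N\geq q$ and $\E_+=\emptyset$, so (ii) holds as well. Thus $N\in\Dau(X)$ by Proposition~\ref{prop:positive}.

If $\mathcal N=\N$, take $\E:=\{2\}$ and $\theta_2:=(1+\tau^2)^{-1/2}$. Then (i) and (ii) hold for every $N$. In both cases, $X$ fails the WODP by Proposition~\ref{prop:negative}.
\end{proof}

The same operators also work for the usual projective tensor product.

\begin{cor}\label{cor:square}
Over either scalar field, there is a separable Banach space $X$ without the Daugavet property such that $X\pten X$ has the Daugavet property.
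\end{cor}

\begin{proof}
Take $\E=\{1\}$ and $\theta_1=(1+\tau^2)^{-1/2}$. Then $X$ fails the Daugavet property by Proposition~\ref{prop:negative}, and Lemma~\ref{lem:operators} holds with $W=X\oplus_2\K$.

Let $u\in X\pten X$ have norm one, let $A$ and $B$ be norm-one bilinear forms with $A(u)=1$, and let $\eps>0$. Choose $x_0,x_0'$ of the above form with $\re B(x_0,x_0')>1-\eps$. Apply Lemma~\ref{lem:sample} first to $B(\cdot,x_0')$ and then to $B(x_k,\cdot)$. This gives $k$-concentrations $x_k$ of $x_0$ and $x_k'$ of $x_0'$ with $\re B(x_k,x_k')>1-\eps$ for large $k$. With the corresponding operators $(T_k,\phi_k)$ and $(T_k',\phi_k')$, define
$$
A_k(x,x'):=A(T_kx,T_k'x')+\phi_k(x)\phi_k'(x').
$$
The Cauchy--Schwarz inequality gives $\limsup\|A_k\|\leq1$. Moreover, $A_k(u)\to1$ and $A_k(x_k,x_k')\to1$. So $\|u+x_k\otimes x_k'\|\to2$, and $x_k\otimes x_k'$ eventually lies in the slice determined by $B$ and $\eps$.
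\end{proof}

Condition (ii) is used only in Lemma~\ref{lem:extend}. There the cotype estimate is applied to spaces of linear functionals, and it has no analogue for spaces of bilinear forms. Also, the proof of Theorem~\ref{theo:classical}(1) needs several different lines through the origin. We therefore leave the following questions open.

\begin{prob}\label{prob}
Is every subset of $\N$ equal to $\Dau(X)$ for some Banach space $X$? What is $\Dau(X)$ when $X$ is the disc algebra?
\end{prob}

\end{document}
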